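\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ot}{\otimes}
\newcommand{\bd}{\overline{\delta}}
\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}

\title{Associative products on braided cofree coalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a product on a braided cofree coalgebra $T^c(V)$ is associative. Jian and Rosso showed that the axioms of a quantum multi-brace algebra are sufficient. We prove that they are necessary when $\dim V\geq 2$: associativity alone forces compatibility with the braiding. The result holds over any field and extends to all braidings of the coalgebra, including those not induced from $V$. It fails in dimension one. There we find all the exceptions, over any field for induced braidings and in characteristic zero for arbitrary braidings.
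\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{JR}, Jian and Rosso constructed Hopf algebra structures on the cofree coalgebra $T^c(V)$ of a braided vector space $(V,\sigma)$. The braiding $\sigma$ induces a braiding $\beta$ of $T^c(V)$, and a family of maps $M_{pq}:V^{\ot p}\ot V^{\ot q}\to V$ determines a product $\ast$ which is a coalgebra map for the coproduct twisted by $\beta$. Their main result \cite[Theorem 4.15]{JR} says that $\ast$ is associative and compatible with $\beta$ when $(V,M,\sigma)$ is a quantum multi-brace algebra. This hypothesis has two parts. The \emph{associativity condition} is the projection to $V$ of the associative law, so it is clearly necessary. The \emph{braid condition} asks each $M_{pq}$ to commute with the braiding on both sides. For the usual flip the braid condition is empty, and one recovers the description of cofree Hopf algebras by $\mathbf{B}_\infty$-algebras used by Loday and Ronco \cite{LoR}. The simplest choice of $M$ gives the quantum shuffle algebras of \cite{Ro}.

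Two questions separate this construction from a description of all associative products. Is the braid condition necessary? And what happens when the braiding of $T^c(V)$ does not come from $V$? The closest earlier work concerns quantum quasi-shuffles, where only $M_{11}$ is free. Jian, Rosso and Zhang \cite[Theorem 4]{JRZ} proved that $T(V)$ is then a braided algebra if and only if $V$ is one. Their converse assumes that $\ast$ is compatible with $\beta$; their computation of the associator of three letters gives one linear relation between the two halves of the braid condition. Referring to that theorem, Fang \cite[Remark 2]{F} states the equivalence of associativity and compatibility for quasi-shuffles over an algebra with a trivially braided unit. In another direction, Fang and Rosso \cite{FR} described the ordinary Hopf algebra structures on cotensor coalgebras. In their setting the braid condition is supplied by a Hopf bimodule structure.

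We answer both questions. Let $\dim V\geq2$, and let $\beta$ be any braiding which makes $T^c(V)$ a braided coalgebra. We prove that \emph{every associative product with unit $1$ which is a coalgebra map for the twisted coproduct makes $T^c(V)$ a braided Hopf algebra}, and we characterize these products by conditions on $M$ (Theorem \ref{main}). There is no assumption on the characteristic, and $V$ may be infinite dimensional. In the setting of \cite{JR}, it follows that $\ast$ is associative if and only if $(V,M,\sigma)$ is a quantum multi-brace algebra. Even the braid relation for $\sigma$ is a consequence of associativity (Corollary \ref{converse}). The proof extracts an exchange relation from the first failure of the braid condition. This relation makes two different generators of a braid group act in the same way, which reduces the problem to a scalar $\sigma$.

The restriction on the dimension is needed. On one letter, the $q$-deformed quasi-shuffle product is associative for every $q\neq0$, but it is compatible with the braiding only for $q=1$. For induced braidings we show that this is the only exception, up to a change of variable (Theorem \ref{induced}). In characteristic zero we classify the associative products on one letter for all braidings (Theorem \ref{class}). Further exceptions occur only at $q=-1$, and they are built from Clifford algebras and formal group laws. The one case we do not classify is that of a non-induced braiding in dimension one and positive characteristic.

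Section 2 extends the construction of Jian and Rosso to arbitrary braidings, and computes how a failure of compatibility interacts with the coproduct. Section 3 gives the one-dimensional families. It also shows that arbitrary braidings yield new braided Hopf algebras, and that invertibility, the braid relation and cofreeness are all needed. The main theorem is proved in Section 4, and the classification in dimension one in Section 5.\\

\noindent\textbf{Notation.} The ground field $K$ is arbitrary unless we say otherwise. For a nonzero vector space $V$ we write $V^n=V^{\ot n}$, $T=\bigoplus_{n\geq0}V^n$ and $T_n=\bigoplus_{i\leq n}V^i$. The coalgebra $T^c(V)$ is $T$ with the deconcatenation $\delta$ and the counit $\varepsilon$, and $P_V:T\to V$ is the projection. We put $\bd(a)=\delta(a)-a\ot1-1\ot a$, so that $\ker\bd=V$.

If a map $h$ is defined on a tensor power of $T$ (or of $V$), then $h_i$ denotes $h$ applied to consecutive factors starting with the $i$-th. A \emph{braiding} is an invertible operator $\sigma$ with $\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2$, and $\tau$ is the flip. For any $\sigma\in\mathrm{End}(V^2)$, the operator
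\[
\chi_{i,j}=(\sigma_j\cdots\sigma_1)(\sigma_{j+1}\cdots\sigma_2)\cdots(\sigma_{i+j-1}\cdots\sigma_i):V^i\ot V^j\to V^j\ot V^i
\]
crosses a block of $i$ letters with a block of $j$ letters. It is the identity if $ij=0$. Finally, $[n]=1+q+\cdots+q^{n-1}$, $[n]!=[1]\cdots[n]$, and $\binom nk_q$ is the Gaussian binomial coefficient.

\section{Braided cofree coalgebras and their products}

We first fix the class of braidings to be considered.

\begin{definition}
A \emph{twisting} of $T^c(V)$ is a linear map $\beta:T\ot T\to T\ot T$ such that, for all $a\in T$,
\begin{gather}
\delta_1\beta=\beta_2\beta_1\delta_2,\quad \delta_2\beta=\beta_1\beta_2\delta_1,\quad
\varepsilon_1\beta=\varepsilon_2,\quad \varepsilon_2\beta=\varepsilon_1,\label{tw}\\
\beta(a\ot1)=1\ot a,\quad \beta(1\ot a)=a\ot1.\label{un}
\end{gather}
If $\beta$ is also a braiding, we call $(T^c(V),\beta)$ a \emph{braided cofree coalgebra}.
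\end{definition}

Every $\sigma\in\mathrm{End}(V^2)$ gives the \emph{induced} twisting $\beta^\sigma=\bigoplus\chi_{i,j}$. It is a braiding when $\sigma$ is one, and this is the case treated in \cite{JR}. A general twisting has an induced one as its leading part.

\begin{lemma}\label{filt}
A twisting $\beta$ maps $T_i\ot T_j$ to $T_j\ot T_i$, $T\ot V$ to $V\ot T$, and $V\ot T$ to $T\ot V$. Let $\sigma$ be its restriction to $V\ot V$. Then the component $V^i\ot V^j\to V^j\ot V^i$ of $\beta$ is $\chi_{i,j}$. If $\beta$ is a braiding, so is $\sigma$.
\end{lemma}

\begin{proof}
Put $\pi(a)=a-\varepsilon(a)1$ and $\pi^{(n)}=\pi^{\ot n}\delta^{(n-1)}:T\to T^{\ot n}$, where $\delta^{(n-1)}$ is the iterated coproduct. By \eqref{tw} and \eqref{un},
\[
(\id\ot\pi^{(n)})\beta=\beta_1\cdots\beta_n(\pi^{(n)}\ot\id),\qquad
(\pi^{(n)}\ot\id)\beta=\beta_n\cdots\beta_1(\id\ot\pi^{(n)}).
\]
The first assertion follows because $\ker\pi^{(n+1)}=T_n$ and $V=T_1\cap\ker\varepsilon$. The second follows because $\pi^{(n)}$ restricts on $T_n$ to the projection onto $V^n\subset T^{\ot n}$. If $\beta$ is invertible, then $\beta^{-1}$ is a twisting too, so it preserves $V\ot V$. This gives the last assertion.
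\end{proof}

By \eqref{tw}, the map $\Delta_\beta=\beta_2(\delta\ot\delta)$ is a coproduct on $T\ot T$, and this coalgebra is connected by Lemma \ref{filt}. By a \emph{product} we shall mean a coalgebra map $m:(T\ot T,\Delta_\beta)\to T^c(V)$ with unit $1$. Associativity is not assumed. We also write $a\ast b$ for $m(a\ot b)$. The universal property of $T^c(V)$ (see \cite[Proposition 4.2]{JR}) shows that $m\mapsto M=P_Vm$ is a bijection from products to linear maps $M:T\ot T\to V$ satisfying $M(a\ot1)=M(1\ot a)=P_V(a)$. Its inverse is
\[
m=\varepsilon\ot\varepsilon+\sum_{n\geq1}M^{\ot n}\Delta_\beta^{(n-1)}.
\]
We denote by $M_{pq}$ the restriction of $M$ to $V^p\ot V^q$. For $u,v\in V$ we have
\begin{equation}\label{letters}
\bd(u\ast v)=(\id+\sigma)(u\ot v).
\end{equation}

\begin{remark}
Condition \eqref{un} costs nothing when a product exists. Indeed $\delta(a)=\delta(a\ast1)=m_1\beta_2(\delta(a)\ot1)$ gives $\beta(a\ot1)=1\ot a$ by induction on the length of $a$, and the other identity is symmetric.
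\end{remark}

\begin{definition}
The \emph{defects} of a product $m$ are the maps $T^{\ot3}\to T^{\ot2}$ given by
\[
L=\beta m_1-m_2\beta_1\beta_2,\qquad R=\beta m_2-m_1\beta_2\beta_1.
\]
\end{definition}

Both vanish when one of the three arguments is $1$. Suppose that $\beta$ is a braiding. Then $(T,m,\beta)$ is a braided algebra exactly when $m$ is associative and $L=R=0$. In that case $(T,m,\delta,\beta)$ is a braided Hopf algebra in the sense of \cite{Ta}, the antipode being provided by connectedness.

We put $\Delta_{\beta,3}=\beta_3\beta_2\beta_4\delta^{\ot3}$; this is the twisted coproduct of $T^{\ot3}$.

\begin{lemma}\label{formulas}
For any product on a braided cofree coalgebra, we have
\begin{align}
\delta_1L&=(\beta_2L_1+L_2\beta_1\beta_2)\delta_3,\label{L1}\\
\delta_2R&=(\beta_1R_2+R_1\beta_3\beta_2)\delta_1,\label{R1}\\
\delta_2L&=\big(\beta_1(m\ot L)+(L\ot m)\beta_3\beta_4\big)(\Delta_\beta\ot\id),\label{L2}\\
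\delta_1R&=\big(\beta_2(R\ot m)+(m\ot R)\beta_2\beta_1\big)(\id\ot\Delta_\beta),\label{R2}\\
\delta mm_1&=(mm_1\ot mm_1)\Delta_{\beta,3}+(m\ot m)(m\ot L\ot\id)\beta_2\delta^{\ot3},\label{A1}\\
\delta mm_2&=(mm_2\ot mm_2)\Delta_{\beta,3}+(m\ot m)(\id\ot R\ot m)\beta_4\delta^{\ot3}.\label{A2}
\end{align}
\end{lemma}

\begin{proof}
The identities form three pairs of mirror images, and we prove the first of each pair. We have
\begin{align*}
\delta_1\beta m_1=\beta_2\beta_1m_1\delta_3
&=(\beta_2L_1+\beta_2m_2\beta_1\beta_2)\delta_3\\
&=(\beta_2L_1+L_2\beta_1\beta_2+m_3\beta_2\beta_3\beta_1\beta_2)\delta_3.
\end{align*}
The last term is $\delta_1m_2\beta_1\beta_2$ by \eqref{tw}, whence \eqref{L1}. Next,
\begin{align*}
\delta_2\beta m_1&=\beta_1\beta_2(m\ot m\ot\id)(\Delta_\beta\ot\id)\\
&=\big(\beta_1(m\ot L)+\beta_1m_1m_4\beta_3\beta_4\big)(\Delta_\beta\ot\id)\\
&=\big(\beta_1(m\ot L)+(L\ot m)\beta_3\beta_4+m_2m_4\beta_1\beta_2\beta_3\beta_4\big)(\Delta_\beta\ot\id).
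\end{align*}
The braid relation gives $\beta_1\beta_2\beta_3\beta_4\beta_2=\beta_3\beta_1\beta_2\beta_3\beta_4$. So the last term equals $m_2m_4\beta_3(\id\ot\delta\ot\delta)\beta_1\beta_2=\delta_2m_2\beta_1\beta_2$, whence \eqref{L2}. Finally,
\[
\delta mm_1=(m\ot m)(m\ot\beta m_1\ot\id)\beta_2\delta^{\ot3},
\]
and substituting $\beta m_1=m_2\beta_1\beta_2+L$ gives \eqref{A1}.
\end{proof}

\begin{definition}\label{gqmb}
Let $(T^c(V),\beta)$ be a braided cofree coalgebra, $m$ a product, and $M=P_Vm$. Put $\Sigma=(P_V\ot P_V)\beta$. We call $(V,M,\beta)$ a \emph{generalized quantum multi-brace algebra} if it satisfies

1. the braid condition: $\Sigma m_1=(P_V\ot M)\beta_1\beta_2$ and $\Sigma m_2=(M\ot P_V)\beta_2\beta_1$;

2. the associativity condition: $Mm_1=Mm_2$.
\end{definition}

\begin{proposition}\label{suff}
The triple $(V,M,\beta)$ is a generalized quantum multi-brace algebra if and only if $(T,m,\delta,\beta)$ is a braided Hopf algebra.
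\end{proposition}

\begin{proof}
Put $\Omega=mm_1-mm_2$. The conditions say that $(P_V\ot P_V)L$, $(P_V\ot P_V)R$ and $P_V\Omega$ vanish, so they are necessary. Assume that they hold. If $L$ vanishes in total length less than $n$, then \eqref{L1}, \eqref{L2} and Lemma \ref{filt} give $\bd_1L=\bd_2L=0$ in total length $n$. There $L$ takes values in $V\ot V$, and so it vanishes. Hence $L=0$, and likewise $R=0$. Now \eqref{A1} and \eqref{A2} give $\delta\Omega=(\Omega\ot mm_1+mm_2\ot\Omega)\Delta_{\beta,3}$, and the same induction shows that $\Omega=0$.
\end{proof}

\begin{remark}\label{compare}
Let $\beta=\beta^\sigma$ for a braiding $\sigma$. The braid condition of \cite[Definition 4.9]{JR} reads $(\id\ot P_V)L=(P_V\ot\id)R=0$, and the associativity condition there is ours. That braid condition follows from $L=R=0$ and implies ours. So in this case Definition \ref{gqmb} gives exactly the quantum multi-brace algebras, and Proposition \ref{suff} contains \cite[Theorem 4.15]{JR}.
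\end{remark}

\section{Examples related to formal group laws}

We begin with $V=Ke$, and write $e_n=e^{\ot n}$. It is convenient to pass to duals. The dual of $T^c(V)$ is $K[[x]]$, with $(x^n)$ dual to $(e_n)$. The dual of $(T\ot T,\Delta_\beta)$ is an algebra of series in the ordered monomials $X^iY^j=x^i\ot x^j$, and $\beta^*(a\ot b)$ is the ordered form of $a(Y)b(X)$. The transpose $\Delta=m^*$ is an algebra map. We put
\[
S=YX=\sum_{i,j\geq1}S_{ij}X^iY^j,\qquad F=\Delta(x)=X+Y+\sum_{i,j\geq1}M_{ij}X^iY^j.
\]
Then $\sigma$ is the scalar $q=S_{11}$. We give $S_{ij}$ the \emph{weight} $i+j-2$ and $M_{ij}$ the weight $i+j-1$.

Any word in $X,Y$ can be ordered by repeatedly replacing $YX$ by $S$. The process converges, since each step raises the degree or removes an inversion. So $(S,F)$ determines $(\beta,m)$. Moreover, the parts of $\beta^*$ and $\Delta$ which raise the degree by $d$ depend only on the coefficients of weight at most $d$.

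\begin{definition}
The pair $(S,F)$ is a \emph{law} if $\beta$ is a braiding and $m$ is associative. A law is \emph{braided} if $L=R=0$.
\end{definition}

Let $\beta$ be a braiding. The dual of $(T^{\ot3},\Delta_{\beta,3})$ has generators $X,Y,Z$, with $YX=S(X,Y)$, $ZX=S(X,Z)$ and $ZY=S(Y,Z)$. By Proposition \ref{suff}, $(S,F)$ is a braided law if and only if $F(F(X,Y),Z)=F(X,F(Y,Z))$ and
\begin{equation}\label{dualbraid}
Z\,F(X,Y)=S(F(X,Y),Z),\qquad F(Y,Z)\,X=S(X,F(Y,Z)).
\end{equation}
The quantum shuffle algebra is the braided law $(qXY,X+Y)$; we denote its map $\Delta$ by $\Delta^0$.

\begin{example}[The laws $H(q,\lambda)$]\label{exH}
For $q\neq0$ and any $\lambda\in K$, the pair
\[
S=qXY,\qquad F=X+Y+\lambda XY
\]
is a law, and its product is commutative. The structure constants lie in $\mathbb Z[q,\lambda]$, so it suffices to prove this over $\mathbb Q(q,\lambda)$. Let
\[
E(x)=\sum_{n\geq0}\frac{\lambda^nx^n}{(q-1)^n[n]!}.
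\]
Then $E(qx)=(1+\lambda x)E(x)$, and $E(X+Y)=E(X)E(Y)$ by the $q$-binomial formula \cite{Sch}. The first identity gives $E(Y)(X+Y)=FE(Y)$. Therefore, for $a\in K[[x]]$,
\[
\Delta^0(Ea)=E(X)E(Y)\,a(X+Y)=E(X)\,\Delta(a)\,E(Y).
\]
Writing $l_E$ for left multiplication by $E$, we obtain $\Delta=(l_E\ot l_E)^{-1}\Delta^0l_E$. So $\Delta$ is coassociative and cocommutative, as $\Delta^0$ is.

Taking coefficients of $XY^n$ in the powers of $F$, we find
\begin{equation}\label{newton}
e\ast e_n=[n+1]e_{n+1}+\lambda[n]e_n.
\end{equation}
For generic $q$, the $e_n$ thus form the classical $q$-Newton basis of a polynomial ring. We have $L(e\ot e\ot e)=\lambda(q-q^2)e\ot e$, so this law is not braided when $\lambda(q-1)\neq0$.
\end{example}

In the rest of this section $K$ has characteristic zero.

\begin{example}[The laws $B(q,c)$]
Let $q$ have finite order $N$, let $c\in K$, and put $a(u)=(1+Ncu)^{1/N}$. Take
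\[
S=qXY,\qquad F=Xa(Y^N)+Y.
\]
The elements $X^N,Y^N$ are central, and $F^N=X^N+Y^N+NcX^NY^N$. Hence $a(F^N)=a(X^N)a(Y^N)$, which gives $F(F(X,Y),Z)=F(X,F(Y,Z))$. Also \eqref{dualbraid} holds, because $F(qX,qY)=qF(X,Y)$. So this is a braided law.
\end{example}

For the next two families we write $u=X^2$, $v=Y^2$ and $w=Z^2$.

\begin{lemma}\label{cliff}
For $Q\in uvK[[u,v]]$, the series $S=-XY+Q(u,v)$ defines a braided cofree coalgebra, for which $u,v,w$ are central. Suppose that $F^2=G(u,v)$ for a formal group law $G$. Then the kernel of $\Delta_1\Delta-\Delta_2\Delta$ is a $K[[x^2]]$-submodule of $K[[x]]$ containing $1$.
\end{lemma}

\begin{proof}
Consider the Clifford algebra over $K[[u_1,\ldots,u_n]]$ with relations $X_i^2=u_i$ and $X_iX_j+X_jX_i=Q(u_i,u_j)$ for $i<j$. It is free on the ordered square-free monomials. So each of its elements is uniquely a series in the $X_1^{k_1}\cdots X_n^{k_n}$. For $n=2$, ordering $a(Y)b(X)$ defines a map $\beta^*$ which does not lower degrees, and its transpose $\beta$ is a twisting. It is invertible because its leading part is. For $n=3$, the two ways of ordering $a(Z)b(Y)c(X)$ give the braid relation.

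Since $u,v,w$ are central, both $\Delta_1\Delta$ and $\Delta_2\Delta$ turn multiplication by $h(x^2)$ into multiplication by $h(G(G(u,v),w))=h(G(u,G(v,w)))$. The last assertion follows.
\end{proof}

\begin{example}[The laws $C(\phi,c)$]\label{exC}
Let $\phi\in u+u^2K[[u]]$ have compositional inverse $\psi$, and let $c\in K$. Put $a=1+c\phi$ and $G=\psi\big(\phi(u)+\phi(v)+c\phi(u)\phi(v)\big)$. Take
\[
Q=\frac{G-ua(v)^2-v}{a(v)},\qquad S=-XY+Q,\qquad F=Xa(v)+Y.
\]
Then $F^2=G$, so $a(x^2)$ is group-like, and $\Delta(x)=x\ot a(x^2)+1\ot x$. Coassociativity holds on $x$, hence everywhere by Lemma \ref{cliff}.

This law is braided if and only if $\psi$ is a polynomial of degree at most $2$. Indeed, \eqref{dualbraid} says that $Q$ satisfies, in each of its two variables, the equation
\[
h(G(u,v))=h(u)a(v)+h(v).
\]
The series $\phi$ is a solution. The lowest term of a nonzero solution is additive, hence linear, so all solutions are multiples of $\phi$. Thus \eqref{dualbraid} means that $Q$ is a multiple of $\xi\eta$, where $\xi=\phi(u)$ and $\eta=\phi(v)$. Now
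\[
(1+c\eta)Q=\psi(\xi+\eta+c\xi\eta)-(1+c\eta)^2\psi(\xi)-\psi(\eta)
\]
is linear in $\psi$. The monomials $z$ and $z^2$ of $\psi(z)$ contribute $-c\xi\eta$ and $2\xi\eta$ to $Q$. A monomial $z^r$ with $r\geq3$ contributes a series with lowest term $(\xi+\eta)^r-\xi^r-\eta^r$. This proves the claim.
\end{example}

\begin{example}[The laws $D(\phi,\lambda)$]\label{exD}
Let $\phi,\psi$ be as above and $\lambda\neq0$. Put $G=\psi(\phi(u)+\phi(v))$ and $\alpha(u)=(1+\lambda^2u)^{1/2}$. Take $S=-XY+Q$, with
\[
Q=2\lambda^{-2}\big(\alpha(G)-\alpha(u)\alpha(v)\big),\qquad F=\alpha(v)X+\alpha(u)Y+\lambda(XY-Q/2).
\]
The element $XY-Q/2$ anticommutes with $X$ and $Y$, and its square is $Q^2/4-uv$. It follows that
\[
1+\lambda^2F^2=\big(\alpha(u)\alpha(v)+\lambda^2Q/2\big)^2=\alpha(G)^2,
\]
so $F^2=G$. The series $g=\alpha(x^2)+\lambda x$ satisfies $\Delta(g)=\alpha(G)+\lambda F=g(X)g(Y)$. As $1$ and $g$ generate $K[[x]]$ over $K[[x^2]]$, Lemma \ref{cliff} shows that we have a law. It agrees with $H(-1,\lambda)$ in weights at most $1$. So $L(e\ot e\ot e)=-2\lambda\, e\ot e$, and the law is not braided.
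\end{example}

We turn to higher dimensions. First we show that non-induced braidings give braided Hopf algebras outside the scope of \cite{JR}.

\begin{example}
Let $3\leq\dim V<\infty$, and let $x,y,z,\ldots$ be a basis of $V^*$. Consider the two derivations of $T(V^*)$ given by $y\mapsto[x,y]$ and by $z\mapsto[x,z]$, each killing the other generators. Their transposes $D',D''$ commute and lower the length by one. Each is both a derivation and a coderivation of the ordinary shuffle Hopf algebra $(T,\mathrm{sh},\delta)$. The Drinfel'd twist \cite{D} by $J=\exp(D'\ot D'')$ gives a braided Hopf algebra with product $\mathrm{sh}\circ J^{-1}$, coproduct $J\delta$ and braiding
\[
J\tau J^{-1}=\exp(D'\ot D''-D''\ot D')\,\tau.
\]
The coalgebra map $(T,J\delta)\to T^c(V)$ extending $P_V$ is unitriangular, so this Hopf algebra is cofree. Its braiding is the flip on the primitive elements, but not on all of $T$. As $\beta^\tau$ is the flip, it does not come from a quantum multi-brace algebra.
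\end{example}

\begin{example}\label{sharp}
Let $q\neq0$ not be a root of unity, and let $H=H(q,1)$. In each of the following cases the primitive elements span a plane, the product is associative, and $L\neq0$.

1. \emph{Without invertibility.} Let $V=Ke\oplus Ke'$. Put $\sigma(e\ot e)=qe\ot e$ and $M_{11}(e\ot e)=e$, and let both maps kill the other basis tensors. Let the higher $M_{pq}$ vanish. Then $\beta^\sigma$ satisfies the braid relation. No letter can cross $e'$ or merge with it. So the product of two words multiplies, in $H$, the final run of $e$'s of the first with the initial run of $e$'s of the second. Thus $T$ is the free product of the algebras $H$ and $K[e']$.

2. \emph{Without the braid relation.} Let $\Delta^0$ on $K\langle\langle x,y\rangle\rangle$ be dual to the quantum shuffle product for $\sigma=q\tau$. Let $E=E(x)$ be as in Example \ref{exH}, with $\lambda=1$, and put $\theta(a)=E^{-1}aE$. The coproduct $\Delta=(l_E\ot l_E)^{-1}\Delta^0l_E$ is coassociative and has the same counit as $\Delta^0$. Since $\Delta^0(E)=E\ot E$,
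\[
\Delta(a)=(\id\ot\theta)\big((1\ot E)\,\Delta^0(a)\,(1\ot E)^{-1}\big).
\]
Hence $\Delta$ is dual to a product for the invertible twisting defined by $\beta^*=(\id\ot\theta)(\beta^\sigma)^*(\theta^{-1}\ot\id)$. Setting $y=0$ recovers $H$, so $L\neq0$.

3. \emph{Without cofreeness.} Take $H\ot H(1,0)$, with the flip between the two factors. This is a connected braided coalgebra.
\end{example}

\section{Associativity and the braid condition}

This section contains the main result. We first describe the lowest nonzero defect of an associative product, and then show that such a map cannot exist when $\dim V\geq2$.

For $i,j,k\geq1$ and $\kappa:V^{i+j+k}\to V^2$, we define two maps $V^{i+j+k+1}\to V^3$ by
\[
\kappa'=(\id_V\ot\kappa)(\chi_{i,1}\ot\id_V^{\ot j+k}),\qquad
\kappa''=(\kappa\ot\id_V)(\id_V^{\ot i+j}\ot\chi_{1,k}).
\]

\begin{proposition}\label{exchange}
Let $m$ be an associative product on a braided cofree coalgebra, with $L\neq0$ or $R\neq0$. Then there are $i,j,k\geq1$ and a nonzero map $\kappa:V^{i+j+k}\to V^2$ such that
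\begin{equation}\label{ex}
\sigma_1\kappa'=\sigma_2\kappa''.
\end{equation}
\end{proposition}

\begin{proof}
Among the triples such that $L$ or $R$ is nonzero on $V^i\ot V^j\ot V^k$, choose one with $i+k$ minimal, and then with $j$ minimal. We have $i,j,k\geq1$.

We shall evaluate the formulas of Lemma \ref{formulas} on words $a\ot b\ot c$ with $a\in V^i$ and $c\in V^k$. By Lemma \ref{filt}, a crossing does not increase the length of either of its arguments. Hence a term containing $L$ or $R$ can be nonzero only if the deconcatenations send all of $a$, all of $c$ and at least $j$ letters of $b$ to that defect. If exactly $j$ letters are sent, the crossings performed before the defect may be replaced by their leading parts.

First, \eqref{L1} and \eqref{R1} reduce to
\begin{equation}\label{prim}
\bd_1L=0,\qquad\bd_2R=0\qquad\text{on }V^i\ot T\ot V^k.
\end{equation}
Next, since $mm_1=mm_2$, formulas \eqref{A1} and \eqref{A2} give
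\begin{equation}\label{bal}
(m\ot m)(m\ot L\ot\id)\beta_2\delta^{\ot3}=(m\ot m)(\id\ot R\ot m)\beta_4\delta^{\ot3}.
\end{equation}
On $V^i\ot V^j\ot V^k$ one term survives on each side, and we get $L=R$ there. Let $\kappa$ be this common restriction. It is nonzero, and by \eqref{prim} its values lie in $(V\ot T)\cap(T\ot V)=V\ot V$.

We now work on $V^i\ot V^{j+1}\ot V^k$, and regard the values of $\kappa',\kappa''$ as elements of $T^{\ot3}$. On the left of \eqref{bal}, the defect receives either all of $b$ or all but its first letter. On the right, it receives either all of $b$ or all but its last letter. Thus
\[
L+m_1\kappa'=R+m_2\kappa''.
\]
The operator $\bd_2$ kills $R$ by \eqref{prim}. It also kills $m_1\kappa'$, whose second factor lies in $V$. So \eqref{letters} yields
\begin{equation}\label{one}
\bd_2L=\kappa''+\sigma_2\kappa''.
\end{equation}

We compute $\bd_2L$ again, this time from \eqref{L2}. The two terms in which $L$ receives all of $b$ are those subtracted in passing from $\delta_2$ to $\bd_2$. Two others remain. In the first summand of \eqref{L2}, the first letter of $b$ crosses $a$ and bypasses $L$, which gives $\sigma_1\kappa'$. In the second, the last letter of $b$ crosses $c$ and bypasses $L$, which gives $\kappa''$. Hence
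\begin{equation}\label{two}
\bd_2L=\sigma_1\kappa'+\kappa''.
\end{equation}
Comparing \eqref{one} and \eqref{two}, we obtain \eqref{ex}.
\end{proof}

\begin{lemma}\label{key}
Let $(V,\sigma)$ be a braided vector space with $\dim V\geq2$, and let $i,j,k\geq1$. Every map $\kappa:V^{i+j+k}\to V^2$ satisfying \eqref{ex} is zero.
\end{lemma}

\begin{proof}
Suppose that $\kappa\neq0$. For $r,s\geq0$, define
\[
\kappa^{r,s}=(\chi_{r,1}\ot\chi_{1,s})(\id_V^{\ot r}\ot\kappa\ot\id_V^{\ot s})(\chi_{i,r}\ot\id_V^{\ot j}\ot\chi_{s,k}).
\]
Relation \eqref{ex} says that $\kappa^{1,0}=\kappa^{0,1}$. The expression
\[
(\chi_{r,1}\ot\id_V\ot\chi_{1,s})(\id_V^{\ot r}\ot h\ot\id_V^{\ot s})(\chi_{i,r}\ot\id_V^{\ot j+1}\ot\chi_{s,k})
\]
equals $\kappa^{r+1,s}$ for $h=\kappa^{1,0}$, and $\kappa^{r,s+1}$ for $h=\kappa^{0,1}$. Therefore $\kappa^{r,s}$ depends only on $r+s$.

Take $n=j+2$ and $\Phi=\kappa^{n,0}=\kappa^{0,n}$. By the braid relation, a copy of $\sigma$ acting within a block passes through a block crossing. In $\kappa^{n,0}$, the block of $n$ letters which bypasses $\kappa$ starts at position $i+1$. In $\kappa^{0,n}$ it starts at position $i+j+1$. In both cases it starts at position $2$ of the output. Consequently
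\[
\Phi\sigma_{i+1}=\sigma_2\Phi=\Phi\sigma_{i+j+1}.
\]
As $j+1<n$, both $\sigma_{i+1}$ and $\sigma_{i+j+1}$ act within the bypassing block of $\kappa^{n,0}$. So
\[
0=\Phi(\sigma_{i+1}-\sigma_{i+j+1})=(\chi_{n,1}\ot\id_V)\big((\sigma_1-\sigma_{j+1})\ot\kappa\big)(\chi_{i,n}\ot\id_V^{\ot j+k}).
\]
The outer factors are invertible and $\kappa\neq0$. Hence $\sigma_1=\sigma_{j+1}$ on $V^{j+2}$, and then $\sigma_1=\sigma_{2j+1}$ on $V^{2j+2}$. The last two operators act on disjoint pairs of factors, so $\sigma$ is a nonzero scalar $q$.

Now \eqref{ex} reads $\id_V\ot\kappa=q^{k-i}\kappa\ot\id_V$. Put $l=i+j+k\geq3$. Iterating $l$ times, we get
\[
a\ot\kappa(b)=q^{l(k-i)}\kappa(a)\ot b\qquad(a,b\in V^l).
\]
Choose $b=v_1\ot\cdots\ot v_l$ with $\kappa(b)\neq0$. Since $\dim V\geq2$, there are $v\in V$ and $\rho\in V^*$ with $\rho(v)=1$ and $\rho(v_1)=0$. Take $a=v^{\ot l}$ and apply $\rho$ to the third tensor factor. The right side becomes zero and the left side does not, a contradiction.
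\end{proof}

\begin{theorem}\label{main}
Let $(T^c(V),\beta)$ be a braided cofree coalgebra over any field, with $\dim V\geq2$. For a product $m$ with $M=P_Vm$, the following are equivalent:

1. $m$ is associative;

2. $(T,m,\delta,\beta)$ is a braided Hopf algebra;

3. $(V,M,\beta)$ is a generalized quantum multi-brace algebra.
\end{theorem}

\begin{proof}
If $m$ is associative, then $L=R=0$ by Proposition \ref{exchange} and Lemma \ref{key}. So 1 implies 2. The converse is clear, and 2 is equivalent to 3 by Proposition \ref{suff}.
\end{proof}

Examples \ref{exH} and \ref{sharp} show that the theorem fails if we drop any one of the bound on the dimension, the invertibility of $\beta$, the braid relation, or cofreeness. For induced twistings, however, the braid relation need not be assumed.

\begin{corollary}\label{converse}
Let $\dim V\geq2$, and let $\sigma$ be any invertible operator on $V\ot V$. The product defined by $M$ and $\beta^\sigma$ is associative if and only if $\sigma$ is a braiding and $(V,M,\sigma)$ is a quantum multi-brace algebra.
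\end{corollary}

\begin{proof}
On three letters, the component of length three of the associative law is
\[
(\id+\sigma_2+\sigma_1\sigma_2)(\id+\sigma_1)=(\id+\sigma_1+\sigma_2\sigma_1)(\id+\sigma_2).
\]
This is the braid relation. Now apply Theorem \ref{main} and Remark \ref{compare}.
\end{proof}

For quantum quasi-shuffles, four letters suffice to test associativity.

\begin{corollary}\label{qsh}
In Corollary \ref{converse}, suppose that $M_{11}=\mu$ and $M_{pq}=0$ for $p+q\geq3$. The following are equivalent:

1. $\ast$ is associative;

2. $(u\ast b)\ast v=u\ast(b\ast v)$ for all $u,v\in V$ and $b\in V\oplus V^2$;

3. $\sigma$ is a braiding, $\mu$ is associative, $\sigma\mu_1=\mu_2\sigma_1\sigma_2$ and $\sigma\mu_2=\mu_1\sigma_2\sigma_1$.
\end{corollary}

\begin{proof}
By Corollary \ref{converse}, we only need to show that 2 implies 3. The case $b\in V$ gives the braid relation and the associativity of $\mu$. If one of the last two identities failed, the minimal triple in the proof of Proposition \ref{exchange} would be $(1,1,1)$. For this triple, that proof uses only the instances of associativity listed in 2. Lemma \ref{key} then gives a contradiction.
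\end{proof}

\begin{remark}
Three letters are not enough. Let $V=Ke\oplus Ke'$ and $q\neq0,1$. Let $\sigma(e\ot e)=qe\ot e$ and $\mu(e\ot e)=e$, with $\sigma=\tau$ and $\mu=0$ on the other basis tensors. Then $\mu$ is associative and $L=R$ on $V\ot V\ot V$, so any three letters associate by \eqref{A1} and \eqref{A2}. But the word $ee'e$ has coefficient $1+2q$ in $(e\ast e'e)\ast e$, and $1+q+q^2$ in $e\ast(e'e\ast e)$.
\end{remark}

\section{Classification in dimension one}

We return to $V=Ke$ and the notation of Section 3. We compare laws one weight at a time, following Lazard's method for formal groups \cite{La}. Let $N\leq\infty$ be the multiplicative order of $q$. Homogeneous polynomials are computed with $YX=qXY$, $ZX=qXZ$ and $ZY=qYZ$. We put
\begin{gather*}
\omega_n(X,Y)=(X+Y)^n-X^n-Y^n,\\
\partial h=h(X+Y,Z)+h(X,Y)-h(X,Y+Z)-h(Y,Z).
\end{gather*}
Note that $\partial\omega_n=0$.

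A \emph{strict isomorphism} is a coalgebra automorphism of $T^c(V)$ fixing $e$. Dually, it is a change of variable $\gamma\in x+x^2K[[x]]$. It sends a law $(S,F)$ to the law $(S',F')$ determined by
\[
\gamma(Y)\gamma(X)=S'(\gamma(X),\gamma(Y)),\qquad\gamma(F)=F'(\gamma(X),\gamma(Y)).
\]
If $\gamma=x+tx^{d+1}+\cdots$, the coefficients of weight less than $d$ do not change. In weight $d$, the changes of $S$ and $F$ are respectively
\begin{equation}\label{gauge}
tq(q^d-1)(X^{d+1}Y+XY^{d+1})\qquad\text{and}\qquad t\,\omega_{d+1}.
\end{equation}
A sequence of such changes with $d\to\infty$ has a convergent composite.

In the next two lemmas, $(S,F)$ and $(S',F')$ are any two laws which agree in weights less than $d$, where $d\geq1$. We denote by $s=\sum s_{ij}X^iY^j$ the part of degree $d+2$ of $S-S'$, and by $f=\sum f_{ij}X^iY^j$ the part of degree $d+1$ of $F-F'$.

\begin{lemma}
We have $\partial f=0$, and
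\begin{gather}
q(q^d-1)\big(Xs(Y,Z)-s(X,Y)Z\big)+\sum(q^i-q^j)s_{ij}X^iYZ^j=0,\label{lin1}\\
\partial s=q(q^d-1)\big(f(X,Y)Z-Xf(Y,Z)\big).\label{lin2}
\end{gather}
\end{lemma}

\begin{proof}
The maps $\beta^*$ and $\Delta$ of the two laws agree in their parts raising the degree by less than $d$. Hence the differences $\dot\beta,\dot\Delta$ of the parts raising it by $d$ satisfy the linearizations, at $(qXY,X+Y)$, of the braid relation and of coassociativity. We have $\dot\beta(x\ot x)=s$, $\dot\Delta(1)=0$, $\dot\Delta(x)=f$, and
\[
h:=\dot\Delta(x^2)=f\cdot(X+Y)+(X+Y)\cdot f+s.
\]
Order $ZYX$ in the two possible ways, inserting $s$ at one of the three steps. The results are
\begin{gather*}
q^{d+2}Xs(Y,Z)+\sum q^{i+1}s_{ij}X^iYZ^j+q^2s(X,Y)Z,\\
q^{d+2}s(X,Y)Z+\sum q^{j+1}s_{ij}X^iYZ^j+q^2Xs(Y,Z).
\end{gather*}
Their equality is \eqref{lin1}.

Put $U=f(X,Y)Z-Xf(Y,Z)$ and $W=X+Y+Z$. Coassociativity on $x$ gives $\partial f=0$. On $x^2$ it gives $\partial h+(1+q)U=0$. From the formula for $h$,
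\[
\partial h=\partial s+W\,\partial f+\partial f\,W-(1+q^{d+1})U,
\]
and \eqref{lin2} follows.
\end{proof}

\begin{lemma}\label{sol}
1. If $q^d\neq1$, then $s$ is a multiple of $X^{d+1}Y+XY^{d+1}$. If in addition $s=0$ and $d\geq2$, then $f=0$.

2. Let $q^d=1$ and $q\neq1$. If $f_{1d}=f_{d1}$, then $f$ is a multiple of $\omega_{d+1}$. In characteristic zero, $f_{1d}=f_{d1}$ whenever $d\neq N$.

3. If $q=1$ and $K$ has characteristic zero, then $f$ and $s$ are multiples of $\omega_{d+1}$ and $\omega_{d+2}$ respectively.

4. If $q^d=1$ and $N\geq3$, then $s=0$. If $N=2$, $d=2r-2$ and $K$ has characteristic zero, then $s$ is a multiple of $\omega_r(X^2,Y^2)$.
\end{lemma}

\begin{proof}
1. In \eqref{lin1}, the coefficient of $XY^iZ^j$ gives $s_{ij}=0$ for $i,j\geq2$. The coefficient of $XY^{d+1}Z$ gives $s_{d+1,1}=s_{1,d+1}$. If $s=0$, then \eqref{lin2} gives $f(X,Y)Z=Xf(Y,Z)$, so $f$ is a multiple of $XY$.

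In the other cases $\partial f=\partial s=0$. Let $h=\sum_{i,j\geq1}h_{ij}X^iY^j$ be homogeneous of degree $n$, with $\partial h=0$. Then
\begin{equation}\label{coc}
\binom{a+b}{a}_qh_{a+b,c}=\binom{b+c}{b}_qh_{a,b+c}\qquad(a,b,c\geq1).
\end{equation}
Taking $a=1$ or $c=1$, we obtain for $i+j=n$
\begin{equation}\label{edge}
[i]h_{ij}=\binom{n-1}{j}_qh_{1,n-1},\qquad[j]h_{ij}=\binom{n-1}{i}_qh_{n-1,1}.
\end{equation}

2. The coefficients of $XY^d$ and $X^dY$ in $\omega_{d+1}$ are $[d+1]=1$. Apply \eqref{edge} to $h=f-f_{1d}\omega_{d+1}$. A nonzero $h_{ij}$ would need $N$ to divide both $i$ and $j$, which is impossible as $i+j=d+1$.

If $d=Nr$ with $r\geq2$, then \eqref{coc} for $(N,1,d-N)$ gives $f_{N+1,d-N}=f_{N,d-N+1}$. By \eqref{edge}, this says $\binom dN_q(f_{1d}-f_{d1})=0$. Finally $\binom dN_q=r$, because $(X+Y)^N=X^N+Y^N$.

3. By \eqref{edge}, $h=n^{-1}h_{1,n-1}\omega_n$.

4. We have $[2]s_{2,d}=[2]s_{d,2}=0$. For $N=2$ this is because $[2]=0$, and for $N\geq3$ it follows from \eqref{lin1}. By \eqref{edge}, we get $s_{1,d+1}=s_{d+1,1}=0$, and then $s_{ij}=0$ unless $N$ divides $i$ and $j$. So $s=0$ if $N\geq3$. If $N=2$, then $s$ is a polynomial in $X^2$ and $Y^2$. Since squares are central and $(X+Y)^2=X^2+Y^2$, the argument of 3 applies to it.
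\end{proof}

The linear equations leave open two possibilities which we now exclude.

\begin{lemma}\label{comm}
Let $q\neq1$, $q^d=1$ and $\lambda\neq0$. A law which agrees with $H(q,\lambda)$ in weights less than $d$ satisfies $M_{1d}=M_{d1}$.
\end{lemma}

\begin{proof}
Formula \eqref{newton} holds for $n<d$, and $N\leq d$. So the polynomial $p(z)=\prod_{i=0}^{N-1}(z-\lambda[i])$ satisfies $p(e)=[N]!\,e_N=0$ in $(T,\ast)$. Its roots are distinct, so $p'(e)$ is invertible. As $H(q,\lambda)$ is commutative, $e_d\ast e-e\ast e_d=ce$ with $c=M_{d1}-M_{1d}$. The commutator of $e_d$ with $p(e)$ is therefore $c\,e\ast p'(e)$. It is zero, so $c=0$.
\end{proof}

\begin{lemma}\label{qone}
In characteristic zero, a law which agrees with $H(1,0)$ in weights less than $d$ has no term of weight $d$ in $S$.
\end{lemma}

\begin{proof}
By Lemma \ref{sol}, that term is a multiple of $\omega_{d+2}$. So it suffices to show that $\nu=S_{d+1,1}=S_{1,d+1}$ vanishes. Define $g:T\to T$ by $\beta(a\ot e)=e\ot g(a)$. The braid relation on $T\ot T\ot e$ says that $g\ot g$ commutes with $\beta$. The map $g$ is the identity on $T_d$, and $g(z)=z+\nu e$ for $z=e_{d+1}$.

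Write $\beta(z\ot z)=\sum b_{kl}e_k\ot e_l$, with $1\leq k,l\leq d+1$. Then $b_{kl}$ is the coefficient of $X^{d+1}Y^{d+1}$ in $Y^kX^l$. Hence $b_{d+1,d+1}=1$ and $b_{d+1,1}=b_{1,d+1}=(d+1)\nu$. The coefficient of $e\ot e$ is thus $b_{11}+(2d+3)\nu^2$ in $(g\ot g)\beta(z\ot z)$. It is $b_{11}+3\nu^2$ in $\beta(g(z)\ot g(z))$. So $2d\nu^2=0$.
\end{proof}

We first complete Corollary \ref{converse}.

\begin{theorem}\label{induced}
Let $K$ be any field, $\dim V=1$ and $\sigma=q\neq0$. The product defined by $M$ and $\beta^\sigma$ is associative if and only if one of the following holds:

1. $(V,M,\sigma)$ is a quantum multi-brace algebra;

2. $q\neq1$, $\lambda=M_{11}\neq0$, and
\[
\gamma(F)=\gamma(X)+\gamma(Y)+\lambda\gamma(X)\gamma(Y)
\]
for some $\gamma\in x+x^2K[[x]]$ with $\gamma(qx)=q\gamma(x)$.

The two cases are mutually exclusive.
\end{theorem}

\begin{proof}
A change of variable with $\gamma(qx)=q\gamma(x)$ preserves $S=qXY$. So by Example \ref{exH}, the products in 2 are associative and not braided. Those in 1 are associative and braided.

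Conversely, let $(qXY,F)$ be a law and $\lambda=M_{11}$. Rescaling $x$ gives a second law, with the same $S$ and with $F'=q^{-1}F(qX,qY)$. If $F'=F$, then \eqref{dualbraid} holds and we are in case 1. Otherwise $F$ and $F'$ first differ in a weight $d$ with $q^d\neq1$. Lemma \ref{sol} forces $d=1$, so $q\neq1$ and $\lambda\neq0$.

Suppose that the law agrees with $H(q,\lambda)$ in weights less than $d$, where $d\geq2$. If $q^d\neq1$, it agrees in weight $d$ as well, by Lemma \ref{sol}. If $q^d=1$, Lemmas \ref{comm} and \ref{sol} show that the difference is a multiple of $\omega_{d+1}$. A change of variable $x+tx^{d+1}$ removes it and preserves $S$. The composite of these changes is the required $\gamma$.
\end{proof}

\begin{theorem}\label{class}
Let $K$ have characteristic zero. Every associative product on a braided cofree coalgebra with $\dim V=1$ is strictly isomorphic, together with its braiding, to exactly one of the following laws:

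1. $H(1,0)$;

2. $H(q,\lambda)$, with $q\neq0,\pm1$ and $\lambda\in K$;

3. $B(q,c)$, with $q$ of finite order $N\geq3$ and $c\neq0$;

4. $C(\phi,c)$, with $\phi\in u+u^2K[[u]]$ and $c\in K$;

5. $D(\phi,\lambda)$, with $\phi\in u+u^2K[[u]]$ and $\lambda\neq0$.

The braided Hopf algebras among them are those of 1 and 3, those of 2 with $\lambda=0$, and those of 4 for which the compositional inverse of $\phi$ is a polynomial of degree at most $2$.
\end{theorem}

\begin{proof}
Section 3 shows that these are laws and determines which are braided. Given a law, we make it agree with a member of the list in all weights, by induction on the weight $d$.

If $q=1$, we compare it with $H(1,0)$. At each step $s=0$ by Lemma \ref{qone}. By Lemma \ref{sol}, $f$ can then be removed using \eqref{gauge}.

Let $q\neq1$. Comparing with $H(q,0)$ and using \eqref{gauge}, we first remove the terms of weight one from $S$. Put $\lambda=M_{11}$, so that the law agrees with $H(q,\lambda)$ in weights at most one. At any later step with $q^d\neq1$, Lemma \ref{sol} lets us remove $s$ by \eqref{gauge}, after which $f=0$. So only the steps with $q^d=1$ remain.

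Suppose that $3\leq N<\infty$. At these steps $s=0$. By Lemmas \ref{sol} and \ref{comm}, we can remove $f$ unless $d=N$ and $\lambda=0$. At that step, put $c=M_{1N}-M_{N1}$ and replace the model $H(q,0)=B(q,0)$ by $B(q,c)$. This does not affect the lower weights and makes $f_{1N}=f_{N1}$. So the induction continues.

Suppose that $N=2$. If $\lambda=0$, we use the model $C(\phi,c)$ with $c=M_{12}-M_{21}$. If $\lambda\neq0$, we use $D(\phi,\lambda)$; by Lemma \ref{comm}, both laws then have $M_{12}=M_{21}$. We start with $\phi=u$ and choose its coefficients as we go. At each even step $d=2r-2$, we can remove $f$ by Lemma \ref{sol}, and $s$ is a multiple of $\omega_r(u,v)$. Adding $tu^r$ to $\phi$ changes both $G$ and $Q$ by $-t\,\omega_r(u,v)$ plus higher terms, as the formulas of Examples \ref{exC} and \ref{exD} show. It changes $F$ only in weights greater than $d$. So a suitable $t$ removes $s$. This proves existence.

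For uniqueness, note that $q$ is an invariant, so we may assume $q\neq1$. Suppose that two laws of the list are related by $\gamma=x+tx^{d+1}+\cdots$, with $t\neq0$. Neither series $S$ contains $X^{d+1}Y$, so \eqref{gauge} gives $q^d=1$. Then $d\geq2$, the two laws have the same $M_{11}$, and their coefficients $M_{d1}$ differ by $t$. This is impossible, since in the list $M_{d1}$ depends only on $q$ and $M_{11}$. Hence $\gamma=x$ and the two laws are equal. Finally, the parameters are recovered from $\lambda=M_{11}$, $c=M_{1N}$ and $G=F^2$. The last of these determines $\phi$, by the computation of the preceding paragraph.
\end{proof}

\begin{thebibliography}{99}

\bibitem{D} V. G. Drinfel'd, \emph{Quasi-Hopf algebras}, Leningrad Math. J. \textbf{1} (1990), 1419--1457.

\bibitem{F} X. Fang, \emph{Generalized Matsumoto-Tits sections and quantum quasi-shuffle algebras}, arXiv:1605.08591.

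\bibitem{FR} X. Fang and M. Rosso, \emph{Multi-brace cotensor Hopf algebras and quantum groups}, arXiv:1210.3096.

\bibitem{JR} R.-Q. Jian and M. Rosso, \emph{Braided cofree Hopf algebras and quantum multi-brace algebras}, J. Reine Angew. Math. \textbf{667} (2012), 193--220; arXiv:0904.2964.

\bibitem{JRZ} R.-Q. Jian, M. Rosso and J. Zhang, \emph{Quantum quasi-shuffle algebras}, Lett. Math. Phys. \textbf{92} (2010), 1--16; arXiv:0908.0083.

\bibitem{La} M. Lazard, \emph{Sur les groupes de Lie formels \`a un param\`etre}, Bull. Soc. Math. France \textbf{83} (1955), 251--274.

\bibitem{LoR} J.-L. Loday and M. Ronco, \emph{On the structure of cofree Hopf algebras}, J. Reine Angew. Math. \textbf{592} (2006), 123--155.

\bibitem{Ro} M. Rosso, \emph{Quantum groups and quantum shuffles}, Invent. Math. \textbf{133} (1998), 399--416.

\bibitem{Sch} M.-P. Sch\"utzenberger, \emph{Une interpr\'etation de certaines solutions de l'\'equation fonctionnelle $F(x+y)=F(x)F(y)$}, C. R. Acad. Sci. Paris \textbf{236} (1953), 352--353.

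\bibitem{Ta} M. Takeuchi, \emph{Survey of braided Hopf algebras}, Contemp. Math. \textbf{267} (2000), 301--323.

\end{thebibliography}

\end{document}
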